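\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\coh}{coh}
\newcommand{\A}{\mathscr A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\oD}{\overline{\mathcal D}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bX}{\mathbb X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bU}{\mathbf U}
\newcommand{\bR}{\mathbf R}
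\newcommand{\bt}{\mathbf t}
\newcommand{\sT}{\mathsf T}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\arm}{\mathrm{arm}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Mutations and Lusztig's symmetries]
{Mutations along exceptional objects and Lusztig's symmetries of
double Hall algebras and quantum loop algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an exceptional object of a hereditary abelian category $\A$ over a finite field. We show that the mutation functor along $E$ extends to an automorphism of the whole double Ringel--Hall algebra of $\A$, namely the Lusztig symmetry of the quantum $\mathfrak{sl}_2$ attached to $E$. As an application, the Lusztig symmetry at any vertex of any symmetrizable Kac--Moody algebra is realized by a single mutation. Deng, Ruan and Xiao had treated star shaped quivers by means of line bundles on weighted projective lines. We then prove, for every weight type, that the homomorphism of Dou, Jiang and Xiao from the quantum loop algebra to the double Hall algebra of a weighted projective line is injective. The mutations along all exceptional sheaves therefore act on the quantum loop algebra, and we identify them inside its affine braid group action.
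\end{abstract}

\maketitle

\section{Introduction}

By theorems of Ringel \cite{R90}, Green \cite{Gr} and Xiao \cite{X}, the quantum enveloping algebra $\bU_v(\fg)$ of a symmetrizable Kac--Moody algebra is the double composition algebra of a finite dimensional hereditary algebra. Kapranov \cite{Ka} found a loop counterpart for the projective line. Schiffmann \cite{S04} extended it to the weighted projective lines $\bX$ of Geigle and Lenzing \cite{GL}, by mapping a half of the quantum loop algebra $\bU_v(\mathcal L\fg_Q)$ of a star shaped quiver $Q$ to the Hall algebra of $\coh\bX$. He proved that this map is injective when $Q$ is of finite or affine type, and conjectured that it is always so \cite[\S4.6]{S12}. Dou, Jiang and Xiao \cite{DJX} constructed a surjection $\Xi$ from the whole quantum loop algebra onto the double composition algebra of $\bX$, and expected it to be injective, at least in those two types; see also \cite{BS}.

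The reflection functors of Bernstein, Gelfand and Ponomarev \cite{BGP} realize Lusztig's symmetries $T_i$ of $\bU_v(\fg)$ when the vertex $i$ is a sink or a source \cite{SV,XY}. Combined with a change of orientation, they give symmetries of the whole double Hall algebra of a module category \cite{SV,DX}. Bondal's mutations \cite{Bo} are available more widely: each exceptional object $E$ gives an equivalence $\bR_E$ between the derived categories of its two perpendicular categories $E^\perp$ and ${}^\perp E$. Derived equivalences induce isomorphisms of double Hall algebras by a theorem of Cramer \cite{Cr}, whose proof was recently corrected by Burban and Perniok \cite{BP}. Hall algebra formulas for mutations of exceptional pairs were given in \cite{CX,RZ}.

Deng, Ruan and Xiao \cite{DRX} used mutations to reach all vertices of a star shaped quiver $Q$. For a line bundle $L$ on $\bX$ they identified the double composition algebras of $L^\perp$ and ${}^\perp L$ with $\bU_v(\fg_Q)$, so that $\bR_L$ becomes an automorphism of $\bU_v(\fg_Q)$. Their main theorem says that the structure sheaf gives the symmetry at the central vertex, and that the other symmetries are, up to signs, certain words in these automorphisms.

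The first aim of this paper is to remove the restrictions on the category, on the object and on the subalgebra. For every exceptional object $E$ of every hereditary category $\A$ over a finite field, with finite dimensional Hom and Ext spaces, we construct an automorphism $\sT_E$ of the \emph{whole} double Hall algebra such that
$$\sT_E(u_E^\pm)=u_{E[1]}^\pm,\qquad \sT_E(u_X^\pm)=u_{\bR_EX}^\pm$$
for every indecomposable $X\in E^\perp$, rigid or not (Theorem \ref{main}). These automorphisms satisfy $\sT_E\sT_X\sT_E^{-1}=\sT_{\bR_EX}$ for exceptional pairs. For a simple module $S_i$ over any hereditary algebra, $\sT_{S_i}^{-1}$ restricts exactly to $T_i$, whether or not $i$ is a sink or a source (Theorem \ref{lusztig}). The isomorphisms induced by line bundles in \cite{DRX} are restrictions of the $\sT_L$. Cramer's theorem is not used.

For a weighted projective line one wants these symmetries to act on the quantum loop algebra, and this leads to the injectivity of $\Xi$. The second aim is to prove that \emph{$\Xi$ is an isomorphism for every weight type} (Theorem \ref{inj}). To our knowledge this was open for wild types. The essential outside ingredient is Negu\c t's theorem \cite{Ne} that the Hopf pairing of a simply laced quantum loop algebra is non-degenerate. We deduce that all the $\sT_E$ belong to the action of the extended affine braid group on $\bU_v(\mathcal L\fg_Q)$ (Theorem \ref{affine}); an action of this group was constructed algebraically by Beck \cite{Be} and Laurie \cite{La}. As in \cite{DJX}, the quantum loop algebra has zero central charge. We do not address the faithfulness of the braid group actions.

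Section 2 fixes the notation. In Section 3 we prove that the adjoint action attached to $E$ is locally finite up to the torus, and define $\sT_E$. Section 4 compares $\sT_E$ with mutation and with Lusztig's symmetries. Section 5 is devoted to weighted projective lines. Appendix A contains the facts on quantum $\mathfrak{sl}_2$ used in Sections 3--5.

\section{Preliminaries}

We recall here double Hall algebras, mutations and Lusztig's symmetries. General references are \cite{S12,Bo,Lu,Ja}.

\subsection{}
Let $\bF$ be a field with $q$ elements and $v=\sqrt q$. Let $\A$ be an essentially small hereditary abelian $\bF$-category with finite dimensional Hom and Ext spaces. Its Grothendieck group $\Lambda$ carries the Euler form $\la-,-\ra$ and its symmetrization $(-,-)$. An object will also stand for its class in $\Lambda$.

The Ringel--Hall algebra $H=H(\A)$ has a $\bC$-basis $u_X$ indexed by isoclasses. In terms of $[X]=|\Aut X|\,u_X$, its product is
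\begin{equation}\label{prod}
[X][Y]=\frac{v^{\la X,Y\ra}}{|\Hom(X,Y)|}\sum_{\xi\in\Ext^1(X,Y)}[M_\xi],
\end{equation}
where $M_\xi$ is the middle term of $\xi$. In particular,
\begin{equation}\label{split}
[X\oplus Y]=v^{\la X,Y\ra}[X][Y]\quad\text{if }\Ext^1(X,Y)=0.
\end{equation}
For $\xi\ne0$ we have $\dim\End M_\xi<\dim\End(X\oplus Y)$. Taking the terms with largest endomorphism ring, one sees that $H$ is generated by the indecomposable objects and that left multiplication by $[X]$ is injective.

The double Hall algebra $\cD H(\A)$ is generated by two copies $H^\pm$ of $H$ and the group algebra $\bC[\Lambda]=\bigoplus_\mu\bC K_\mu$. It is graded by $\deg[X]^\pm=\pm X$ and $\deg K_\mu=0$. The relations are
\begin{equation}\label{torus}
K_\mu x=v^{(\mu,\deg x)}xK_\mu
\end{equation}
and, for all $X,Y\in\A$,
\begin{equation}\label{double}
\sum_{\phi:X\to Y}v^{n(\phi)}[\cok\phi]^-K_{\im\phi}^{-1}[\ker\phi]^+
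=\sum_{\psi:Y\to X}v^{n(\psi)}[\cok\psi]^+K_{\im\psi}[\ker\psi]^-,
\end{equation}
where $n(\phi)=\la\cok\phi,\im\phi\ra+\la\im\phi,\ker\phi\ra$. Multiplication gives bijections $H^\pm\otimes\bC[\Lambda]\otimes H^\mp\to\cD H(\A)$. See \cite{X}, \cite[\S2]{BP}, and \cite{LP} for this generality.

There are commuting automorphisms $\sigma$ and $\theta$ given by
$$\sigma[X]^\pm=[X]^\mp,\quad \sigma K_\mu=K_{-\mu},\qquad
\theta(x)=v^{\la\mu,\mu\ra}xK_\mu\quad(\deg x=\mu).$$
Put $\Sigma=\sigma\theta$ and $u^\pm_{X[n]}=\Sigma^n(u_X^\pm)$. For example,
$u^+_{X[\pm1]}=v^{\pm\la X,X\ra}u_X^-K_X^{\mp1}$. With this notation, Cramer's isomorphism for a derived equivalence $F$ is $u_X^\pm\mapsto u_{FX}^\pm$.

\subsection{}
An object $E\in\A$ is \emph{exceptional} if $\Ext^1(E,E)=0$ and $\bF_E=\End E$ is a field. Put $d=\dim_\bF\bF_E$ and $w=v^d$. We write $\hom$ and $\ext$ for the dimensions over $\bF_E$ of $\Hom$ and $\Ext^1$ spaces with one argument $E$.

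Let $E^\perp$ and ${}^\perp E$ be the subcategories on which $\Hom(E,-)$ and $\Ext^1(E,-)$, respectively $\Hom(-,E)$ and $\Ext^1(-,E)$, vanish. The right mutation $\bR_E:D^b(E^\perp)\to D^b({}^\perp E)$ is a triangle equivalence, with inverse the left mutation \cite{Bo}. For $X\in E^\perp$ there is a triangle
$$\bR_EX\longrightarrow X\longrightarrow E^h\oplus E^n[1],\qquad h=\hom(X,E),\quad n=\ext(X,E),$$
whose second map is given by bases of $\Hom(X,E)$ and $\Ext^1(X,E)$. If $X$ is indecomposable, so is $\bR_EX$, and it is concentrated in one degree. Taking cohomology leaves two cases:
\begin{itemize}
\item[(a)] $\bR_EX=X'\in\A$, and $0\to E^n\to X'\to X\to E^h\to0$ is exact;
\item[(b)] $\bR_EX=Y[-1]$ with $Y\in\A$, $n=0$, and $0\to X\to E^h\to Y\to0$ is exact.
\end{itemize}

\subsection{}
Let $(c_{ij})$ be a generalized Cartan matrix with symmetrizers $d_i$, and put $v_i=v^{d_i}$. The algebra $\bU_v(\fg)$ is generated by $e_i,f_i$ and commuting units $K_i$, subject to
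$$K_ie_j=v_i^{c_{ij}}e_jK_i,\quad K_if_j=v_i^{-c_{ij}}f_jK_i,\quad
[e_i,f_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{v_i-v_i^{-1}}$$
and the quantum Serre relations. As in \cite{DRX}, we write $T_i$ for the symmetry $T'_{i,1}$ of \cite[37.1.3]{Lu}. Thus $T_i(e_i)=-K_if_i$, $T_i(f_i)=-e_iK_i^{-1}$, $T_i(K_j)=K_jK_i^{-c_{ij}}$, and for $j\neq i$,
$$T_i(e_j)=\sum_{r+s=-c_{ij}}(-v_i)^re_i^{(r)}e_je_i^{(s)},\qquad
T_i(f_j)=\sum_{r+s=-c_{ij}}(-v_i)^{-r}f_i^{(s)}f_jf_i^{(r)}.$$

\subsection{}\label{triples}
Let $\cD$ be any $\Lambda$-graded algebra with a homomorphism $\mu\mapsto K_\mu$ from $\Lambda$ to its units of degree $0$, satisfying \eqref{torus}. Let $\alpha\in\Lambda$ satisfy $(\alpha,\alpha)=2d>0$ and $(\alpha,\Lambda)\subset d\bZ$. Put
$$w=v^d,\qquad\wt\mu=(\alpha,\mu)/d,\qquad s_\alpha\mu=\mu-(\wt\mu)\alpha.$$
The \emph{weight} of a homogeneous element $x$ is $\wt(\deg x)$. A \emph{triple} $(e,f,K)$ consists of $K=K_\alpha$ and elements $e,f$ of degrees $\alpha,-\alpha$ with $[e,f]=(K-K^{-1})/(w-w^{-1})$. It defines a homomorphism from $U=\bU_w(\mathfrak{sl}_2)$ to $\cD$. Hence $\cD$ is a $U$-module algebra under
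$$\ad(e)x=ex-KxK^{-1}e,\qquad\ad(f)x=(fx-xf)K,\qquad\ad(K)x=KxK^{-1}.$$
We call $x$ \emph{finite} if $\ad(U)x$ is finite dimensional, or equivalently, if powers of $\ad(e)$ and $\ad(f)$ kill $x$. The finite elements form a graded subalgebra $\cD^\fin$, which contains $K^{-1}$, $eK^{-1}$ and $f$.

Let $L_g,R_g$ be left and right multiplication by $g$. For a finite set $J\subset\bZ$, put $P^g_J=\prod_{j\in J}(L_g-w^jR_g)$. We call $x$ \emph{$g$-even} (\emph{$g$-odd}) if $P_J^gx=0$ for some set $J$ of even (odd) integers. If $x$ has weight $m$, induction on $N$ gives
\begin{equation}\label{adN}
\begin{aligned}
\ad(e)^N(xK^{-p})&=\Big(\prod_{i=0}^{N-1}(L_e-w^{m-2p+2i}R_e)\,x\Big)K^{-p},\\
\ad(f)^N(xK^{-p})&=\Big(\prod_{i=0}^{N-1}(L_f-w^{2p-2i}R_f)\,x\Big)K^{N-p}.
\end{aligned}
\end{equation}
So $xK^{-p}$ is finite for large $p$ if and only if $x$ is $f$-even and $P^e_Jx=0$ for some $J\subset m+2\bZ$.

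\medskip
{\it In Sections 3 and 4, $E$ is an exceptional object of $\A$, and $\cD=\cD H(\A)$. We use
$$e=-u_E^+,\qquad f=w\,u_E^-,\qquad K=K_E,$$
which is a triple by \eqref{double}. Quantum integers $[m]$ and divided powers are taken at $w$, except in Section 5, where they are taken at $v$.}

\section{Exceptional objects and the adjoint action}

In this section we show that $\cD$ is generated by its finite elements and its torus. By Proposition \ref{T}, this is what is needed to attach an automorphism to $E$.

\subsection{}
Let $Y\in\A$, and let $A\subset\Ext^1(E,Y)$ and $B\subset\Ext^1(Y,E)$ be $\bF_E$-subspaces of dimensions $a$ and $b$. Since $\A$ is hereditary and $\Ext^1(E,E)=0$, an extension $0\to E^b\to Y'\to Y\to0$ induces $\Ext^1(E,Y')\cong\Ext^1(E,Y)$, and dually. So there is an object $Y(A,B)$, unique up to isomorphism, filtered with layers $E^b,Y,E^a$ from bottom to top, in which the lower and upper extensions are given by bases of $B$ and $A$.

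The number of $k$-tuples spanning a given $b$-dimensional $\bF_E$-space is
$$\tau_b(k)=\prod_{i=0}^{b-1}(w^{2k}-w^{2i}).$$
Note also that $[E^k]=w^{\binom k2}[E]^k$ by \eqref{split}.

\begin{Lem}\label{ee}
Put $\epsilon_1=\hom(E,Y)+\ext(E,Y)$ and $\epsilon_2=\hom(Y,E)+\ext(Y,E)$. Then $P^e_J[Y]^+=0$, where
$$J=\{\epsilon_2-\epsilon_1+2j\mid-\ext(Y,E)\le j\le\ext(E,Y)\}\subset\wt Y+2\bZ.$$
\end{Lem}

\begin{proof}
An element of $\Ext^1(Y,E^l)$ is an $l$-tuple in $\Ext^1(Y,E)$. If it spans $B$, its middle term is $Y'=Y(0,B)\oplus E^{l-b}$, and $\hom(E,Y')=\hom(E,Y)+l$. We treat $\Ext^1(E^k,Y')$ in the same way. Two applications of \eqref{prod} give
\begin{equation}\label{two}
[E]^k[Y][E]^l=w^{-\binom{k+l}2-k\epsilon_1-l\epsilon_2}\sum_{A,B}\tau_a(k)\tau_b(l)\,[Y(A,B)\oplus E^{k+l-a-b}],
\end{equation}
where the sum is over $a+b\le k+l$. Fix $k+l=|J|$. Then $\tau_a(k)$ is a polynomial of degree $a$ in $w^{2k}$, and $\tau_b(l)$ is a polynomial of degree $b$ in $w^{-2k}$. So \eqref{two}, as a function of $k$, is a linear combination of the functions $w^{jk}$, $j\in J$. On the other hand, $P^e_J=\sum_kp_kL_e^kR_e^{|J|-k}$ with $\sum_kp_kw^{jk}=0$ for all $j\in J$.
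\end{proof}

Applying $\sigma$ and using $fK_Y=w^{\wt Y}K_Yf$, we see that $[Y]^-K_Y$ is $f$-even.

\subsection{}
Let $X\in\A$ and put $g=[E]^-=(w-w^{-1})f$. For a subspace $B\subset\Hom(X,E)$ of dimension $b$, let $\phi_B:X\to E^b$ be given by a basis of $B$. For a subspace $A\subset\Hom(E,X)$ of dimension $a$, define $\psi_A:E^a\to X$ similarly. Put
\begin{align*}
y_B&=v^{n(\phi_B)}[\cok\phi_B]^-K^{-1}_{\im\phi_B}[\ker\phi_B]^+,\\
y'_A&=v^{n(\psi_A)}[\cok\psi_A]^+K_{\im\psi_A}[\ker\psi_A]^-.
\end{align*}
For the zero subspaces both elements are $[X]^+$.

\begin{Lem}\label{comm}
For every $k\ge0$,
\begin{equation}\label{star}
\sum_{B:\,b\le k}\tau_b(k)\,w^{-\binom b2}g^{k-b}y_B=\sum_{A:\,a\le k}\tau_a(k)\,w^{-\binom a2}y'_Ag^{k-a}.
\end{equation}
\end{Lem}

\begin{proof}
Take $Y=E^k$ in \eqref{double}. A map $\phi:X\to E^k$ whose components span $B$ is isomorphic to $(\phi_B,0)$. Its cokernel is $E^{k-b}\oplus C$, where $C=\cok\phi_B$. As $C$ is a quotient of $E^b$, we have $\Ext^1(E,C)=0$. By \eqref{split}, the term of $\phi$ is
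$$v^{(k-b)\la E,\,\im\phi_B+C\ra}[E^{k-b}]^-y_B=w^{b(k-b)}[E^{k-b}]^-y_B=w^{\binom k2-\binom b2}g^{k-b}y_B.$$
The other side is dual, since $\Ext^1(\ker\psi_A,E)=0$. Now divide by $w^{\binom k2}$.
\end{proof}

\begin{Lem}\label{ef}
For every $X\in\A$, the element $[X]^+$ is $f$-even.
\end{Lem}

\begin{proof}
Write $L=L_g$ and $R=R_g$. We claim that $x$ is $f$-even if and only if there are $m\ge0$ and a Laurent polynomial $p$ with coefficients in $\cD$ such that
\begin{equation}\label{reg}
g^kx=p(w^{2k})\,g^{k-m}\quad\text{for all }k\ge m.
\end{equation}
Suppose $P_J^gx=0$ with $J\subset2\bZ$ and $|J|=m+1$. Lagrange interpolation gives $L^k\equiv\sum_{j\in J}w^{jk}R^{k-m}\ell_j(L,R)$ modulo $P_J^g$, with $\ell_j$ independent of $k$. This yields \eqref{reg}. Conversely, assume \eqref{reg} and let $J$ consist of twice the exponents occurring in $p$. The argument ending the proof of Lemma \ref{ee} gives $L^mP^g_Jx=0$. Since $L$ is injective by the triangular decomposition, the claim follows.

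In \eqref{reg} one may increase $m$, and the elements satisfying \eqref{reg} are closed under sums and products. So the $f$-even elements form a subalgebra. It contains $K^{\pm1}$ and all $[C]^-K_C$.

We now use induction on $\hom(X,E)$. Let $B\ne0$, and let $N,I,C$ be the kernel, image and cokernel of $\phi_B$. Since $0\ne I\subset E^b$, we have $\Hom(I,E)\ne0$ and $\Ext^1(I,E)=0$. Hence $\hom(N,E)<\hom(X,E)$. Thus $y_B$, which is a scalar multiple of $[C]^-K_CK^{-b}[N]^+$, is $f$-even. The term $B=0$ of \eqref{star} is $g^k[X]^+$, and all other terms on both sides have the form \eqref{reg} for large $k$. Therefore $[X]^+$ satisfies \eqref{reg}.
\end{proof}

\subsection{}
We can now define the automorphism. Let $\bt$ and $c_r$ be the operator and the constants recalled in \S\ref{sl2}, with $\bt$ acting on $\cD^\fin$ through $\ad$.

\begin{Thm}\label{exist}
For every $X\in\A$ and all large $p$, the elements $[X]^+K^{-p}$ and $[X]^-K_XK^{-p}$ are finite. There is a unique automorphism $\sT_E$ of $\cD H(\A)$ such that
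$$\sT_E(K_\mu)=K_{s_E\mu},\qquad
\sT_E(x)=\sum_{r\ge0}c_r\big(\ad(f^{(r)})\bt x\big)e^{(r)}\quad(x\in\cD^\fin).$$
It commutes with $\sigma$ and $\Sigma$, and $\sT_E(u_E^\pm)=u_{E[1]}^\pm$.
\end{Thm}

\begin{proof}
For $[X]^+$, the first assertion follows from Lemmas \ref{ee} and \ref{ef} and the criterion after \eqref{adN}. We have seen that $[X]^-K_X$ is $f$-even. Applying $\sigma$ to Lemma \ref{ef} shows that $[X]^-$ is $e$-even, so $[X]^-K_X$ is killed by some $P^e_J$ with $J\subset\wt X+2\bZ$. The criterion applies again. Since $L_f$ is injective, Proposition \ref{T} now gives $\sT_E$.

By the same proposition, $\sT_E(e)=-fK^{-1}$ and $\sT_E(f)=-Ke$. This says that $\sT_E(u_E^\pm)=\Sigma(u_E^\pm)$. So $\sT_E$ and $\Sigma$ send $(e,f,K)$ to the same triple, and Proposition \ref{T}(3) gives
$$\Sigma\sT_E\Sigma^{-1}=\sT_E\sT_E\sT_E^{-1}=\sT_E.$$
Finally, $\sT_E$ commutes with $\theta$ because it sends degree $\mu$ to degree $s_E\mu$. Hence it commutes with $\sigma$.
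\end{proof}

The triple $(-u^+_{E[n]},\,wu^-_{E[n]},\,K_{E[n]})$ is the image of $(e,f,K)$ under $\Sigma^n$, so it defines the same automorphism. We put $\sT_{E[n]}=\sT_E$.

\section{Mutation functors and Lusztig's symmetries}

We now compute $\sT_E$ on the perpendicular category $E^\perp$, treating the two cases of \S2.2 separately. We then compare it with Lusztig's symmetries.

\subsection{}
The description of $X$ and $X'$ in the next proof, as two universal extensions of one object, goes back to Ringel \cite{R80}.

\begin{Lem}\label{casea}
In case {\rm(a)}, $\sT_E[X]^+=[X']^+$.
\end{Lem}

\begin{proof}
Let $Y$ be the kernel of $X\to E^h$. Apply $\Hom(E,-)$ and $\Hom(-,E)$ to $0\to Y\to X\to E^h\to0$. We obtain
$$\Hom(E,Y)=0=\Hom(Y,E),\qquad\ext(E,Y)=h,\qquad\ext(Y,E)=n,$$
and $X\cong Y(\Ext^1(E,Y),0)$. Since $X'\in{}^\perp E$, the sequence $0\to E^n\to X'\to Y\to0$ shows that $X'\cong Y(0,\Ext^1(Y,E))$. For $0\le a\le h$ and $0\le b\le n$ put
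$$z_{a,b}=\sum_{\dim A=a,\ \dim B=b}[Y(A,B)]^+.$$
Then $z_{h,0}=[X]^+$ and $z_{0,n}=[X']^+$. We check the hypotheses of Lemma \ref{transfer}.

For $Z=Y(A,B)$, the long exact sequences give
\begin{gather*}
\Hom(E,Z)=\Hom(E,E^b),\qquad\Ext^1(E,Z)=\Ext^1(E,Y)/A,\\
\Hom(Z,E)=\Hom(E^a,E),\qquad\Ext^1(Z,E)=\Ext^1(Y,E)/B.
\end{gather*}
So $[Z]^+$ has weight $2a+2b-h-n$, and \eqref{prod} gives
\begin{align*}
w^{h-a+b}[E][Z]&=[Z\oplus E]+(w^2-1)\textstyle\sum_{A'}[Y(A',B)],\\
w^{n+a-b}[Z][E]&=[Z\oplus E]+(w^2-1)\textstyle\sum_{B'}[Y(A,B')].
\end{align*}
Here $A'\supset A$ and $B'\supset B$ have dimensions $a+1$ and $b+1$. An $(m+1)$-dimensional space has $w^m[m+1]$ hyperplanes, and as many lines. Subtracting the two equations and summing over $A,B$ gives \eqref{R1}.

Every nonzero map $Z\to E$ is surjective. The lines in $\Hom(Z,E)$ correspond to the hyperplanes $A'\subset A$, the kernel being $Y(A',B)$. Dually, nonzero maps $E\to Z$ are injective, with cokernels $Y(A,B')$ for the hyperplanes $B'\subset B$. Thus \eqref{double} for $Z$ and $E$ reads
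\begin{multline*}
u_E^-[Z]^+-[Z]^+u_E^-=-w^{a+b-1-h}\textstyle\sum_{A'}K^{-1}[Y(A',B)]^+\\
+w^{a+b-1-n}\textstyle\sum_{B'}[Y(A,B')]^+K.
\end{multline*}
Summing over $A,B$ gives \eqref{R2}.

By \eqref{two}, $z_{a,b}e^i$ is a combination of objects $M$ with $\ext(E,M)=h-a$ and $\ext(M,E)\le n-b$, and equality occurs in some term. Its degree is $Y+(a+b+i)E$. Hence the elements $z_{a,b}e^i$ are linearly independent. By the triangular decomposition, so are the elements $z_{a,b}e^iK^jf^l$. Thus the $z_{a,b}$ form a basis of a free right $U$-module. Finally, $z_{h,0}K^{-p}$ is finite for large $p$ by Theorem \ref{exist}.
\end{proof}

\begin{Lem}\label{caseb}
In case {\rm(b)}, $\sT_E[X]^+=v^{-\la Y,Y\ra}[Y]^-K_Y$.
\end{Lem}

\begin{proof}
The element $x=[X]^+$ has weight $h$. Both Ext spaces between $X$ and $E$ vanish, so \eqref{split} gives $ex=w^hxe$. That is, $\ad(e)x=0$.

Put $y_b=\sum_{\dim B=b}y_B$, $L=L_g$ and $R=R_g$. As $\Hom(E,X)=0$, equation \eqref{star} becomes
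$$R^kx=\sum_{b\le k}\tau_b(k)w^{-\binom b2}L^{k-b}y_b.$$
Compare this with Newton's interpolation formula
$$R^k=\sum_{b\le k}\frac{\tau_b(k)}{\tau_b(b)}L^{k-b}\prod_{i=0}^{b-1}(R-w^{2i}L).$$
By induction on $b$, we get $\prod_{i<b}(R-w^{2i}L)\,x=\tau_b(b)w^{-\binom b2}y_b$. Now
$\tau_b(b)=w^{b^2+\binom b2}(w-w^{-1})^b[b]!$, so \eqref{adN} gives
$$\ad(f^{(b)})x=(-w)^by_bK^b.$$
This vanishes for $b>h$, so $x$ is finite. Proposition \ref{T}(1) yields
$$\sT_E(x)=y_hK^h=v^{\la Y,X\ra}[Y]^-K_X^{-1}K^h.$$
It remains to note that $X+Y=hE$ in $\Lambda$, and that $\la Y,X\ra=-\la X,X\ra=-\la Y,Y\ra$.
\end{proof}

\subsection{}
Together, the two lemmas give our first main result.

\begin{Thm}\label{main}
Let $E$ be an exceptional object of $\A$. The automorphism $\sT_E$ of $\cD H(\A)$ satisfies $\sT_E(K_\mu)=K_{s_E\mu}$, $\sT_E(u_E^\pm)=u^\pm_{E[1]}$, and
$$\sT_E(u_X^\pm)=u^\pm_{\bR_EX}\quad\text{for every indecomposable }X\in D^b(E^\perp).$$
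In particular, it restricts to the isomorphism $\cD H(E^\perp)\to\cD H({}^\perp E)$ given by $\bR_E$. If $X$ is moreover a shift of an exceptional object, then
$$\sT_E\sT_X\sT_E^{-1}=\sT_{\bR_EX}.$$
\end{Thm}

\begin{proof}
Since $\sT_E$ commutes with $\sigma$ and $\Sigma$, it suffices to consider $u_X^+$ with $X\in\A$. As $|\Aut X|=|\Aut\bR_EX|$, Lemmas \ref{casea} and \ref{caseb} give the formula. The second assertion follows because Hall algebras are generated by indecomposables. If $X$ is exceptional, $\sT_E$ sends the triple of $X$ to that of $\bR_EX$, and we apply Proposition \ref{T}(3).
\end{proof}

\begin{Cor}\label{conj}
Let $\A$ be the module category of a finite dimensional hereditary algebra, or the category of coherent sheaves on a weighted projective line. Let $(E_1,\dots,E_m)$ be a complete exceptional sequence. Then every $\sT_E$ is conjugate to some $\sT_{E_i}$ within the group generated by $\sT_{E_1},\dots,\sT_{E_m}$.
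\end{Cor}

\begin{proof}
The object $E$ belongs to a complete exceptional sequence, and any two such sequences are related by mutations \cite{R94,KM}. By Theorem \ref{main}, each mutation replaces one automorphism by its conjugate under a neighbouring one or its inverse.
\end{proof}

\subsection{}
Let $(E_i)$ be a finite family of exceptional objects with $\Hom(E_i,E_j)=0$ for $i\ne j$. Put $d_i=\dim_\bF\End E_i$ and $c_{ij}=(E_i,E_j)/d_i$. Then $(c_{ij})$ is a symmetrizable generalized Cartan matrix. Let $\fg$ be its Kac--Moody algebra.

\begin{Thm}\label{lusztig}
The assignment $e_i\mapsto-u^+_{E_i}$, $f_i\mapsto v_iu^-_{E_i}$, $K_i\mapsto K_{E_i}$ defines a homomorphism $\varphi:\bU_v(\fg)\to\cD H(\A)$, and
$$\sT_{E_i}^{-1}\,\varphi=\varphi\,T_i\quad\text{for every }i.$$
The $\sT_{E_i}$ satisfy the braid relations of $\fg$ on the whole of $\cD H(\A)$.
\end{Thm}

\begin{proof}
For $i\ne j$, \eqref{double} shows that $u^+_{E_j}$ commutes with $u^-_{E_i}$. Lemma \ref{ee} for $E=E_i$ and $Y=E_j$ has $J=\{c_{ij},c_{ij}+2,\dots,-c_{ij}\}$, which is the Serre relation. Applying $\sigma$ gives the other Serre relation. So $\varphi$ is defined.

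The formula holds on $e_i$, $f_i$ and the $K_j$ by Proposition \ref{T}, and on $e_j$ by Lemma \ref{lowest}. We have $\sigma\varphi(e_j)=-v_j^{-1}\varphi(f_j)$ for all $j$, and $\sigma$ commutes with $\sT_{E_i}$. So applying $\sigma$ to the formula for $e_j$ gives the one for $f_j$.

Suppose that $s_is_j$ has finite order $m$, where $i\neq j$. Let $T$ be the alternating product $\cdots T_iT_j$ with $m-1$ factors. It sends $(e_i,f_i,K_i)$ to $(e_k,f_k,K_k)$, where $k=j$ for odd $m$ and $k=i$ for even $m$ \cite[\S39.2]{Lu}. Let $\sT$ be the corresponding product of $\sT_{E_i}^{-1}$ and $\sT_{E_j}^{-1}$. Proposition \ref{T}(3) gives $\sT\,\sT_{E_i}^{-1}=\sT_{E_k}^{-1}\,\sT$, which is the braid relation.
\end{proof}

\begin{Rem}
Every symmetrizable Cartan datum arises from the simple modules $S_i$ of a finite dimensional hereditary $\bF$-algebra, and then $\varphi$ is injective \cite{Gr,X}. By \cite[Cor.~3.6]{RZ}, its image is generated by the torus and any complete exceptional sequence. Taking one which ends with $S_i$, we see that $T_i^{-1}$ is completely determined by the mutation on $S_i^\perp$ and the shift on $S_i$.
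\end{Rem}

\section{Weighted projective lines and quantum loop algebras}

In this section we prove that $\Xi$ is injective. We first reduce the problem to the torsion sheaves, where it can be solved directly. We then describe the action of the $\sT_E$ on the quantum loop algebra.

\subsection{}
Let $\bX$ be a weighted projective line over $\bF$ with weights $p_1,\dots,p_t\ge2$ at distinct rational points. In particular, $t\le q+1$. We use the notation of \cite{DRX}. Thus $S_{ij}$, $j\in\bZ/p_i\bZ$, are the simple sheaves at the $i$-th point, and there are exact sequences
\begin{equation}\label{seq}
0\to\cO((j-1)\vec x_i)\to\cO(j\vec x_i)\to S_{ij}\to0.
\end{equation}
The vertex set $I$ of the star shaped quiver $Q$ consists of $\star$ and the $\omega_{ij}$ with $1\le j<p_i$. Put $S_\star=\cO$ and $S_{\omega_{ij}}=S_{ij}$. These sheaves satisfy the hypothesis of Theorem \ref{lusztig}, and $c_{ab}=(S_a,S_b)$ is the Cartan matrix of $Q$. Together with $\delta=\cO(\vec c)-\cO$, they give $\Lambda=\bZ I\oplus\bZ\delta$. The element $K_\delta$ is central, and we put
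$$\oD=\cD H(\coh\bX)/(K_\delta-1)=H^-\otimes\bC[\bZ I]\otimes H^+.$$
This algebra is $\bZ I$-graded, and the $\star$-coordinate of the degree is the rank.

The quantum loop algebra $\bU=\bU_v(\mathcal L\fg_Q)$ is generated by $x^\pm_{a,k}$ ($a\in I$, $k\in\bZ$) and commuting elements $K_a^{\pm1},h_{a,r}$ ($r\ne0$). Put $x_a^\pm(z)=\sum_kx_{a,k}^\pm z^{-k}$ and
$$\psi_a^\pm(z)=\sum_k\psi^\pm_{a,k}z^{-k}=K_a^{\pm1}\exp\Big(\pm(v-v^{-1})\sum_{r>0}h_{a,\pm r}z^{\mp r}\Big).$$
The relations are
\begin{gather*}
K_ax^\pm_{b,k}=v^{\pm c_{ab}}x^\pm_{b,k}K_a,\qquad[h_{a,r},x^\pm_{b,k}]=\pm\tfrac{[rc_{ab}]}r\,x^\pm_{b,k+r},\\
[x^+_{a,k},x^-_{b,l}]=\delta_{ab}(\psi^+_{a,k+l}-\psi^-_{a,k+l})/(v-v^{-1}),
\end{gather*}
\begin{equation}\label{quad}
x^\pm_{a,k+1}x^\pm_{b,l}-v^{\pm c_{ab}}x^\pm_{b,l}x^\pm_{a,k+1}=v^{\pm c_{ab}}x^\pm_{a,k}x^\pm_{b,l+1}-x^\pm_{b,l+1}x^\pm_{a,k},
\end{equation}
and the Serre relations between $x_a^\pm(z_1),\dots,x^\pm_a(z_{1-c_{ab}})$ and $x_b^\pm(z)$ for $a\ne b$, symmetrized in the $z_i$. We grade $\bU$ by $\bZ I$.

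Let $\bU_\arm$ be generated by the generators with $a\ne\star$. Let $H_\tor$ be the span of the torsion sheaves, and $C\subset H_\tor$ the subalgebra generated by all $u_{S_{ij}}$, including those with $j=0$. By \cite[Thm.~5.5]{DJX} and the construction given there, there is a graded homomorphism $\Xi:\bU\to\oD$ with the following properties.
\begin{itemize}
\item[($\Xi$1)] It sends $K_a,\,x^+_{a,0},\,x^-_{a,0}$ to $K_{S_a},\,u^+_{S_a},\,-vu^-_{S_a}$, and it sends $x^+_{\star,k},\,x^-_{\star,k}$ to $u^+_{\cO(k\vec c)},\,-vu^-_{\cO(-k\vec c)}$.
\item[($\Xi$2)] $\Xi(h_{a,r})\in H^\pm_\tor$ for $\pm r>0$.
\item[($\Xi$3)] It maps $\bU_\arm$ isomorphically onto $C^-\,\bC[K_a^{\pm1}\mid a\ne\star]\,C^+$. On the $i$-th arm it is the Drinfeld--Beck isomorphism for $\widehat{\mathfrak{sl}}_{p_i}$ \cite{Be}, followed by the Hall algebra realization in the $i$-th tube.
\end{itemize}
The elements listed in ($\Xi$1) and the $K_a^{-1}$ generate $\bU$. Hence, by \cite[Cor.~3.6]{RZ}, $\Xi(\bU)$ is the double composition algebra, generated by the torus and all exceptional sheaves. It also follows that $\Xi$ intertwines $\sigma$ with the involution of $\bU$, again denoted by $\sigma$, given by
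$$x^\pm_{a,k}\mapsto-v^{\mp1}x^\mp_{a,-k},\qquad h_{a,r}\mapsto-h_{a,-r},\qquad K_a\mapsto K_a^{-1}.$$

\subsection{}
Let $\bU^\pm$ be generated by the $x^\pm_{a,k}$, and $\bU^0$ by the $K_a^{\pm1}$ and $h_{a,r}$. Then $\bU^0$ is a polynomial ring over $\bC[\bZ I]$ and $\bU=\bU^-\otimes\bU^0\otimes\bU^+$ \cite{He}. Let $\pi:\bU\to\bU^0$ be the projection killing all components of nonzero degree in $\bU^\pm$. It is multiplicative on the degree zero part $\bU_0$. Let $\chi:\bU^0\to\bC[\bZ I]$ be the homomorphism killing the $h_{a,r}$.

Drinfeld's coproduct has the $\psi_a^\pm(z)$ grouplike, and
\begin{align*}
\Delta x_a^+(z)&=x_a^+(z)\otimes1+\psi_a^+(z)\otimes x_a^+(z),\\
\Delta x_a^-(z)&=x_a^-(z)\otimes\psi^-_a(z)+1\otimes x_a^-(z).
\end{align*}
There is a bialgebra pairing $\{-,-\}$ between the two extended halves, with
\begin{equation}\label{dd}
\sum x_{(1)}y_{(1)}\{x_{(2)},y_{(2)}\}=\sum\{x_{(1)},y_{(1)}\}\,y_{(2)}x_{(2)}\qquad(x\in\bU^+,\ y\in\bU^-).
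\end{equation}
We need the following result of Negu\c t \cite[Thm.~1.4 and the discussion after it]{Ne}. It applies because $c_{ab}\in\{0,-1\}$ for $a\ne b$ and $v$ is not a root of unity.

\begin{Thm}[Negu\c t]\label{negut}
For every $\beta\in\mathbb NI$, the pairing $\bU^+_\beta\times\bU^-_{-\beta}\to\bC$ is non-degenerate in both arguments.
\end{Thm}

\begin{Prop}\label{ideal}
Every nonzero graded ideal of $\bU$ contains an element $u\in\bU_0$ with $\pi(u)\ne0$.
\end{Prop}

\begin{proof}
For $x\in\bU^+_\beta$ and $y\in\bU^-_{-\beta}$ we first show, by induction on $\beta$, that
\begin{equation}\label{lead}
\chi\pi(xy)\in K_{-\beta}\Big(\{x,y\}+\sum_{\gamma>0}\bC K_{2\gamma}\Big).
\end{equation}
Apply $\chi\pi$ to \eqref{dd}. On the right, only the terms with $x_{(2)}$ scalar and $y_{(2)}\in\bU^0$ survive, and they give $\{x,y\}K_{-\beta}$. On the left, the terms with $x_{(2)}$ scalar give $\chi\pi(xy)$. If $x_{(2)}$ has degree $\gamma>0$, then $x_{(1)}\in K_\gamma\bC[h_{a,r}]\,\bU^+_{\beta-\gamma}$ and $y_{(1)}\in\bU^-_{\gamma-\beta}$. By induction, $\chi\pi(x_{(1)}y_{(1)})$ lies in the span of the $K_{-\beta+2\gamma+2\gamma'}$ with $\gamma'\ge0$. This proves \eqref{lead}.

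Let $x_1,\dots,x_m\in\bU^+_\beta$ be linearly independent. By Theorem \ref{negut} there are $y'_l\in\bU^-_{-\beta}$ with $\{x_j,y_l'\}=\delta_{jl}$. By \eqref{lead}, the matrix $(\pi(x_jy'_l))$ has nonzero determinant. The same holds with the roles of $\bU^+$ and $\bU^-$ exchanged.

Now take a nonzero homogeneous element $u'$ of the ideal, and write it in the triangular decomposition. Choose $\beta$ minimal among the degrees occurring in the factor $\bU^+$. The corresponding part of $u'$ is $\sum y_in_{ij}x_j$, where the $x_j\in\bU^+_\beta$ are linearly independent, the $y_i\in\bU^-_{-\beta'}$ are linearly independent, and $(n_{ij})$ is a nonzero matrix over $\bU^0$. Choose $x'_k\in\bU^+_{\beta'}$ and $y'_l\in\bU^-_{-\beta}$ so that $(\pi(x_k'y_i))$ and $(\pi(x_jy_l'))$ have nonzero determinants.

If $x\in\bU^+$ has degree $\not\le\beta$, then $xy'_l$ lies in the left ideal generated by the $x^+_{a,k}$, on which $\pi$ vanishes. By minimality of $\beta$,
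$$\pi(x'_ku'y'_l)=\sum_{i,j}\pi(x'_ky_i)\,n_{ij}\,\pi(x_jy'_l).$$
Since $\bU^0$ is a commutative domain, one of these elements is nonzero.
\end{proof}

\subsection{}
Let $\bU_\lev$ be the subalgebra generated by $\bU_\arm$ and $\bU^0$. Its image under $\Xi$ lies in the subalgebra $H^-_\tor\,\bC[\bZ I]\,H^+_\tor$.

\begin{Lem}\label{levi}
The homomorphism $\Xi$ is injective on $\bU_\lev$.
\end{Lem}

\begin{proof}
For $r\ne0$ put
$$z_r=h_{\star,r}+\sum_{i=1}^t\sum_{j=1}^{p_i-1}\frac{[(p_i-j)r]}{[p_ir]}\,h_{\omega_{ij},r}.$$
The identity $[(m+1)r]+[(m-1)r]=(v^r+v^{-r})[mr]$ shows that $z_r$ commutes with $\bU_\arm$. Moreover, $[z_r,x^+_{\star,k}]=\kappa_rx^+_{\star,k+r}$, where
$$\kappa_r=\frac{[r]}r\Big(v^r+v^{-r}-\sum_{i=1}^t\frac{[(p_i-1)r]}{[p_ir]}\Big).$$
Each fraction in the sum is less than $v^{-|r|}$, and $t\le v^2+1$. Hence $\kappa_r>0$.

The algebra $\bU_\lev$ is generated by $\bU_\arm$, $K_\star^{\pm1}$ and the $z_r$, which are central in it. By ($\Xi$2), $\zeta_r=\Xi(z_r)$ lies in $H^\pm_\tor$ for $\pm r>0$. In view of ($\Xi$3), the triangular decomposition of $\oD$ and the symmetry $\sigma$, it suffices to prove that
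\begin{equation}\label{mult}
C^+\otimes\bC[Z_1,Z_2,\dots]\longrightarrow H^+,\qquad c\otimes P\longmapsto c\,P(\zeta),
\end{equation}
is injective.

\medskip\noindent{\bf Step 1: the $\zeta_r$, $r>0$, are algebraically independent.}
Let $P\ne0$ have minimal total degree subject to $P(\zeta)=0$. Write
$$P(Z_1+\kappa_1s,\,Z_2+\kappa_2s^2,\dots)=\sum_ks^kP_k(Z).$$
Then $P(z)x^+_{\star,0}=\sum_kx^+_{\star,k}P_k(z)$, and so $\sum_ku^+_{\cO(k\vec c)}P_k(\zeta)=0$. For a vector bundle $V$ and a torsion sheaf $N$, the product $[V][N]$ is a nonzero multiple of $[V\oplus N]$. Hence all $P_k(\zeta)$ vanish. For $k>0$ the degree of $P_k$ is smaller than that of $P$, so $P_k=0$.

Thus $P$ is invariant under translation by every vector $(\kappa_rs^r)_r$, $s\in\bC$. Being a polynomial, it is invariant under their linear span. As all $\kappa_r$ are nonzero, these vectors span the space of the finitely many variables occurring in $P$. So $P$ is a nonzero constant, a contradiction.

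\medskip\noindent{\bf Step 2.}
Let $S$ be one of the $S_{ij}$. Since $S$ is simple, \eqref{double} gives
$$[u_S^-,x]=K_S^{-1}\partial_S(x)+\partial'_S(x)K_S\qquad(x\in H^+),$$
with uniquely determined $\partial_S(x),\partial_S'(x)\in H^+$. The operator $\partial_S$ preserves $C^+$ and lowers the length of torsion sheaves. Up to a nonzero scalar, it is adjoint to left multiplication by $u_S^+$ for the positive definite Hermitian form $([X],[Y])=\delta_{X,Y}|\Aut X|$. So an element of $C^+$ killed by all $\partial_S$ is orthogonal to $\sum_Su_S^+C^+$, and is a scalar.

The $\zeta_r$ commute with $u_S^-$ and $K_S$, which lie in $\Xi(\bU_\arm)$. Hence $\partial_S(cP(\zeta))=\partial_S(c)P(\zeta)$, and the kernel of \eqref{mult} is stable under all $\partial_S\otimes1$. If this kernel were nonzero, repeated application of these operators would produce a nonzero element of it in $1\otimes\bC[Z]$. This contradicts Step 1.
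\end{proof}

We arrive at our second main result.

\begin{Thm}\label{inj}
For every weight type, $\Xi$ is an isomorphism from $\bU_v(\mathcal L\fg_Q)$ onto the double composition algebra of $\bX$ in $\oD$.
\end{Thm}

\begin{proof}
The kernel is a graded ideal. By Proposition \ref{ideal}, it suffices to prove that $\pi(u)=0$ whenever $u\in\bU_0$ and $\Xi(u)=0$. Write $u=u_1+u_2$, where $u_1$ collects the components in $\bU^-_{-\beta}\bU^0\bU^+_\beta$ with $\beta_\star=0$, and $u_2$ those with $\beta_\star>0$. Then $u_1\in\bU_\lev$ and $\pi(u)=\pi(u_1)$.

Let $H^+_{>0}$ be the span of the sheaves of positive rank. The subspace $\mathcal I=H^-\bC[\bZ I]H^+_{>0}$ is the left ideal of $\oD$ generated by $H^+_{>0}$. It contains every homogeneous element of positive rank, so $\Xi(u_2)\in\mathcal I$. But $\Xi(u_1)$ lies in $H^-_\tor\bC[\bZ I]H^+_\tor$, which meets $\mathcal I$ in zero. Hence $\Xi(u_1)=0$, and $u_1=0$ by Lemma \ref{levi}.
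\end{proof}

\subsection{}
From now on we identify $\bU$ with its image and assume $t\ge1$. Let $E$ be an exceptional sheaf. As $s_E\delta=\delta$, the automorphism $\sT_E$ descends to $\oD$. By Theorem \ref{exist}, Proposition \ref{T} applies both to $\oD$ and to its subalgebra $\bU$. By uniqueness, $\sT_E$ restricts to the resulting automorphism of $\bU$.

Put $T_a=\sT_{S_a}^{-1}$ for $a\in I$, and write $b\sim a$ if $c_{ab}=-1$. Let $o:I\to\{\pm1\}$ take opposite values on neighbours, with $o(\star)=1$. Let $X_a$ be the automorphism of $\bU$ which sends $x^\pm_{a,k}$ to $o(a)x^\pm_{a,k\pm1}$ and fixes all other generators.

\begin{Thm}\label{affine}
The left mutations $T_a$ restrict to Lusztig's symmetries on $\bU_v(\fg_Q)$, embedded in $\bU$ by $e_a\mapsto-x^+_{a,0}$ and $f_a\mapsto-x^-_{a,0}$. They satisfy the braid relations, and
$$T_aX_b=X_bT_a\quad(a\ne b),\qquad T_aX_aT_a=X_a^{-1}\prod_{b\sim a}X_b.$$
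Thus the $T_a$ and the commuting $X_a$ define an action of the extended affine braid group on $\bU_v(\mathcal L\fg_Q)$. For every exceptional sheaf $E$, the automorphism $\sT_E^{-1}$ of $\bU$ is conjugate in the image of this group to one of the $T_a$.
\end{Thm}

\begin{proof}
The restriction and the braid relations are given by Theorem \ref{lusztig}. Each $X_b$ with $b\ne a$ fixes the triple of $S_a$, so it commutes with $T_a$ by Proposition \ref{T}(3).

Put $Y_a=X_a^{-1}\prod_{b\sim a}X_b$. We prove $X_aT_a=T_a^{-1}Y_a$. Since $a$ has a neighbour, $\bU$ is generated by the torus, $x^\pm_{a,0}$ and the $x^\pm_{b,l}$ with $b\ne a$. Both sides agree on the torus and commute with $\sigma$, so we need only consider the generators $x^+$. Put $e=-x^+_{a,0}$ and $f=-x^-_{a,0}$. If $c_{ab}=0$, both sides fix $x^+_{b,l}$.

Let $b\sim a$ and $y=x^+_{b,l}$. Lemma \ref{lowest} gives $T_a(y)=ye-vey$, and \eqref{formula} gives $T_a^{-1}(y)=ey-vye$. Using \eqref{quad}, we get
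\begin{align*}
X_aT_a(x^+_{b,l})&=o(a)(vx^+_{a,1}x^+_{b,l}-x^+_{b,l}x^+_{a,1})\\
&=o(a)(x^+_{a,0}x^+_{b,l+1}-vx^+_{b,l+1}x^+_{a,0})=o(b)\,T_a^{-1}(x^+_{b,l+1}),
\end{align*}
as required.

Next, the defining relations give
\begin{gather*}
\ad(e)x^+_{a,-1}=0,\qquad\ad(f)x^+_{a,-1}=h_{a,-1},\\
\ad(f)h_{a,-1}=-[2]x^-_{a,-1}K_a,\qquad\ad(f)(x^-_{a,-1}K_a)=0.
\end{gather*}
By Proposition \ref{T}(1), $T_a^{-1}(x^+_{a,-1})=-v^{-2}x^-_{a,-1}K_a=-K_ax^-_{a,-1}$. As $T_a(x^+_{a,0})=-K_ax^-_{a,0}$, both sides send $x^+_{a,0}$ to $-o(a)K_ax^-_{a,-1}$.

Finally, $X_\star$ sends the triple of $\cO$ to that of $\cO(\vec c)$, so $\sT_{\cO(\vec c)}=X_\star\sT_\cO X_\star^{-1}$ on $\bU$. The sheaves $S_a$ and $\cO(\vec c)$ can be ordered into a complete exceptional sequence. The last assertion follows from Corollary \ref{conj}.
\end{proof}

\begin{Rem}
By \eqref{seq}, the right mutation of $S_{ij}$ along $\cO((j-1)\vec x_i)$ is $\cO(j\vec x_i)$. Theorem \ref{main} therefore expresses the symmetries on the arms through line bundles:
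$$\sT_{S_{ij}}=\sT_{\cO((j-1)\vec x_i)}^{-1}\,\sT_{\cO(j\vec x_i)}\,\sT_{\cO((j-1)\vec x_i)}.$$
This holds on the whole double Hall algebra and involves no signs. It lifts the formula of \cite[\S3]{DRX} for simple reflections. Moreover, up to the signs of the generators, the identity $\Theta_0=T_\star$ of \cite[\S5]{DRX} is the relation $Y_\star\sT_\cO X_\star^{-1}=T_\star$ of Theorem \ref{affine}, restricted to $\bU_v(\fg_Q)$.
\end{Rem}

\appendix

\section{The rank one quantum group}

This appendix constructs the automorphism attached to a triple and computes it on certain elements. Passing to the locally finite part of the adjoint action is an idea of Joseph and Letzter \cite{JL}.

\subsection{}\label{sl2}
Give $U=\bU_w(\mathfrak{sl}_2)$ the coproduct with $\Delta e=e\otimes1+K\otimes e$ and $\Delta f=f\otimes K^{-1}+1\otimes f$. An \emph{integrable} module is a sum of finite dimensional modules on which $K$ has eigenvalues in $w^\bZ$. These modules are jointly faithful \cite[5.11]{Ja}. Let $\bt$ be Lusztig's operator $T''_{i,-1}$ on integrable modules. It commutes with module homomorphisms and has the following properties \cite[5.2.2--5.2.6, 5.3.4]{Lu}.
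\begin{itemize}
\item[(L1)] If $\xi$ has weight $-m$ and $f\xi=0$, then $\bt\xi=e^{(m)}\xi$ and $\bt(e^{(m)}\xi)=(-w)^{-m}\xi$.
\item[(L2)] $\bt e\bt^{-1}=-fK^{-1}$, $\bt f\bt^{-1}=-Ke$ and $\bt K\bt^{-1}=K^{-1}$.
\item[(L3)] $\bt(x\otimes y)=\sum_{r\ge0}c_r\,f^{(r)}\bt x\otimes e^{(r)}\bt y$, where
$$c_r=(-1)^rw^{-\binom r2}\prod_{i=1}^r(w^i-w^{-i}).$$
\end{itemize}

\begin{Prop}\label{T}
In the setting of \S\ref{triples}, suppose that $L_f$ is injective and that $\cD$ is generated by $\cD^\fin$ and the $K_\mu$. There is a unique automorphism $\sT$ of $\cD$ with $\sT(K_\mu)=K_{s_\alpha\mu}$ and
\begin{equation}\label{formula}
\sT(x)=\sum_{r\ge0}c_r\big(\ad(f^{(r)})\bt x\big)e^{(r)}\qquad(x\in\cD^\fin).
\end{equation}
It sends degree $\mu$ to degree $s_\alpha\mu$, and $\sT(e)=-fK^{-1}$, $\sT(f)=-Ke$. Moreover:
\begin{itemize}
\item[(1)] If $x$ is finite of weight $m$ and $\ad(e)x=0$, then $\sT(x)=\bt x=(-w)^{-m}\ad(f^{(m)})x$.
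\item[(2)] Let $M\subset\cD$ be a $U$-subbimodule and $N$ an integrable module such that $M\otimes_UN$ is integrable. If $x\in M$ and $xK^{-p}$ is finite for some $p$, then $\sT(x)\in M$ and $\bt(x\otimes y)=\sT(x)\otimes\bt y$ for all $y\in N$.
\item[(3)] Let $\phi$ be an automorphism of $\cD$ which acts on the degrees and on the $K_\mu$ by an isometry of $\Lambda$. Then the automorphism attached to the triple $(\phi e,\phi f,\phi K)$ is $\phi\sT\phi^{-1}$.
\end{itemize}
\end{Prop}

\begin{proof}
Define $\sT$ on $\mathcal B=\cD^\fin$ by \eqref{formula}. It sends degree $\mu$ to $s_\alpha\mu$, and (1) follows from (L1).

To see that it is multiplicative, let $\widetilde\sT(x)$ be given by the same formula in the smash product $\mathcal B\rtimes U$. For integrable $N$, the $\mathcal B\rtimes U$-module $\widetilde N=\mathcal B\otimes N$ is integrable over $U$. These modules are jointly faithful, as one sees by acting on $1\otimes N$. The action map $\mathcal B\otimes\widetilde N\to\widetilde N$ is $U$-linear, so (L3) shows that $\widetilde\sT(x)$ acts as $\bt x\bt^{-1}$. Hence $\widetilde\sT$ is multiplicative. So is $\sT$, which is its composite with the homomorphism $\mathcal B\rtimes U\to\cD$. The same argument inside $U$ shows that \eqref{formula} agrees with (L2) on $K^{-1}$, $eK^{-1}$ and $f$.

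Since $K^{-1}\in\mathcal B$ and $\sT(K^{-1})=K$, the rule $\sT(xK^p)=\sT(x)K^{-p}$ extends $\sT$ to an endomorphism of the subalgebra $\cD'=\bigcup_p\mathcal BK^p$. If $\wt\mu=2j$, then $K_\mu K^{-j}$ commutes with $e,f,K$, so it is finite and fixed by $\sT$. Thus $K_\mu\in\cD'$ and $\sT(K_\mu)=K_{s_\alpha\mu}$. If all weights are even, then $\cD'=\cD$.

Otherwise, choose $\nu$ of odd weight. Then $\cD=\cD'+\cD'K_\nu$. By \eqref{adN}, elements of $\cD'$ are $f$-even, so elements of $\cD'K_\nu$ are $f$-odd. An element with both properties is killed by two coprime homogeneous polynomials in $L_f,R_f$. It is then killed by a power of $L_f$, so it is zero. Hence the sum is direct, and we may put $\sT(xK_\nu)=\sT(x)K_{s_\alpha\nu}$ for $x\in\cD'$. This is multiplicative by \eqref{torus}, because $s_\alpha$ is an isometry and $\sT(K_{2\nu})=K_{2s_\alpha\nu}$.

The kernel of $\sT$ is a graded ideal, and $\sT$ preserves $\cD'$ and $\cD'K_\nu$. If the kernel were nonzero, it would meet $\mathcal B$ in a nonzero $\ad(U)$-submodule. It would then contain a highest weight vector, contrary to (1). The image of $\sT$ contains $e$, $f$, all $K_\mu$ and, by (1), all lowest weight vectors of $\mathcal B$. So it contains $\mathcal B$, and $\sT$ is bijective.

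Uniqueness is clear, and it implies (3). For (2), put $V=\ad(U)(xK^{-p})\subset M$. The map $V\otimes N\to M\otimes_UN$ is $U$-linear. Apply (L3) to $xK^{-p}\otimes K^py$, and use $\bt K^p=K^{-p}\bt$.
\end{proof}

\subsection{}
We keep the hypotheses of Proposition \ref{T}.

\begin{Lem}\label{lowest}
Let $y$ have weight $-c\le0$, commute with $f$, and satisfy $\sum_{r+s=c+1}(-1)^re^{(r)}ye^{(s)}=0$. Then $y$ is finite and
$$\sT^{-1}(y)=\sum_{r+s=c}(-w)^re^{(r)}ye^{(s)}.$$
\end{Lem}

\begin{proof}
By \eqref{adN} and the quantum binomial theorem,
$$\ad(e^{(N)})y=\sum_{r+s=N}(-1)^sw^{s(N-1-c)}e^{(r)}ye^{(s)}.$$
This vanishes for $N=c+1$, and $\ad(f)y=0$. So $y$ is finite, and the asserted expression is the highest weight vector $(-w)^c\ad(e^{(c)})y$. By Proposition \ref{T}(1) and (L1), its image under $\sT$ is $y$.
\end{proof}

\begin{Lem}\label{transfer}
Put $\mu_a=2a-h$ and $\nu_b=2b-n$. For $0\le a\le h$ and $0\le b\le n$, let $z_{a,b}\in\cD$ be homogeneous of weight $\mu_a+\nu_b$. Put $z_{a,b}=0$ outside this range. Suppose that these elements form a basis of a free right $U$-module $M$, that $z_{h,0}K^{-p}$ is finite for some $p$, and that
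\begin{align}
ez_{a,b}&=w^{\mu_a-\nu_b}z_{a,b}e-w^{\mu_a-b}[a+1]z_{a+1,b}+w^{a-h}[b+1]z_{a,b+1},\label{R1}\\
fz_{a,b}&=z_{a,b}f-w^b[h-a+1]K^{-1}z_{a-1,b}+w^a[n-b+1]z_{a,b-1}K.\label{R2}
\end{align}
Then $\sT(z_{h,0})=z_{0,n}$.
\end{Lem}

\begin{proof}
The relations show that $M$ is a subbimodule. Let $V$ be the simple $U$-module with basis $\xi_0,\dots,\xi_h$, where $\xi_a$ has weight $\mu_a$ and
$$e\xi_a=[a+1]\xi_{a+1},\qquad f\xi_a=[h-a+1]\xi_{a-1}.$$
Define $V'$ with basis $\xi'_0,\dots,\xi'_n$ in the same way. For an integrable module $N$, define a linear bijection $\Phi:V\otimes N\otimes V'\to M\otimes_UN$ by
$$\Phi(\xi_a\otimes y\otimes\xi_b')=\gamma_{a,b}(\lambda)\,z_{a,b}\otimes y,\qquad
\gamma_{a,b}(\lambda)=(-1)^aw^{a(a-1-h-b)-\nu_b\lambda/2},$$
for $y$ of weight $\lambda$. The action on the source is
\begin{align*}
e(\xi_a\otimes y\otimes\xi'_b)&=e\xi_a\otimes y\otimes\xi'_b+w^{\mu_a}\xi_a\otimes ey\otimes\xi_b'+w^{\mu_a+\lambda}\xi_a\otimes y\otimes e\xi_b',\\
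f(\xi_a\otimes y\otimes\xi'_b)&=w^{-\lambda-\nu_b}f\xi_a\otimes y\otimes\xi_b'+w^{-\nu_b}\xi_a\otimes fy\otimes\xi_b'+\xi_a\otimes y\otimes f\xi_b'.
\end{align*}
The coefficients satisfy
$$\frac{\gamma_{a+1,b}(\lambda)}{\gamma_{a,b}(\lambda)}=-w^{\mu_a-b},\qquad
\frac{\gamma_{a,b+1}(\lambda)}{\gamma_{a,b}(\lambda)}=w^{-a-\lambda},\qquad
\frac{\gamma_{a,b}(\lambda+2)}{\gamma_{a,b}(\lambda)}=w^{-\nu_b}.$$
Comparing term by term with \eqref{R1} and \eqref{R2}, we see that $\Phi$ is $U$-linear.

By (L1), $f\bt\xi_h=0$ and $e\bt\xi_0'=0$. Two applications of (L3) therefore give
$$\bt(\xi_h\otimes y\otimes\xi_0')=(-w)^{-h}\,\xi_0\otimes\bt y\otimes\xi_n'.$$
Since $\gamma_{h,0}(\lambda)=(-w)^{-h}\gamma_{0,n}(-\lambda)$, applying $\Phi$ gives $\bt(z_{h,0}\otimes y)=z_{0,n}\otimes\bt y$. By Proposition \ref{T}(2), the element $\sT(z_{h,0})-z_{0,n}$ of $M$ has zero tensor product with every vector of every integrable module. As $M$ is free and these modules are jointly faithful, it is zero.
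\end{proof}

\end{document}
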